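\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bk}{\mathbb K}
\newcommand\F{\mathcal F}
\newcommand\Hh{\mathcal H}
\newcommand\M{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On ground fields of arithmetic hyperbolic reflection groups: a proof by three mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikulin (arXiv:0710.0162) proved that the ground field of an arithmetic
hyperbolic reflection group of dimension at least $4$ lies in one of
several explicit finite sets, and has degree at most $138$.

We give a short elementary proof, with $95$ in place of $138$. One
algebraic integer, attached to three mirrors, handles all the sets
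together. The degree bound also holds in dimension $3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the main theorem of Nikulin's paper \cite{NikII}.
The history of the subject can be found in \cite{NikI} and in the survey
\cite{Bel}.

In \cite{NikI} and \cite{NikII}, Nikulin placed the ground fields of
arithmetic hyperbolic reflection groups of dimension $n\ge 4$ in finite
sets defined by small Gram graphs, and bounded their degrees by $138$.
The families of graphs are estimated one at a time. This takes a
Fekete-type theorem over cyclotomic fields, searches through long ranges
of dihedral angles, and results of Borel and Takeuchi on Fuchsian groups.
For $n=3$ the same approach gave $909$, see \cite{NikIII}.

The best bound known to us is $25$. It combines Nikulin's estimate of the
transition constant \cite{NikT} with the bounds of Maclachlan \cite{Mac}
and Belolipetsky--Linowitz \cite{BL} for $n=2,3$, which rest on volume
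formulas and on the spectral gap of congruence groups. Fisher--Hurtado
\cite{FH} and Raimbault \cite{Rai} found short proofs that the degree is
bounded. These depend on the arithmetic Margulis lemma, hence on
Breuillard's height gap theorem, and give no numerical bound.

Here we prove the whole of Nikulin's theorem from Vinberg's arithmeticity
criterion and the basic properties of fundamental chambers. The new step
is the following. Three mirrors with Gram entries $a,b,c$ give three
algebraic integers
$$
x=a^2,\qquad y=b^2+c^2+abc,\qquad z=4-x-y .
$$
Every non-identity embedding of the ground field makes them non-negative,
and their sum is $4$. So it sends $xyz$ into $[0,64/27]$. This interval
does not depend on the dihedral angles and is shorter than $4$, and a
classical argument of Schur \cite{Schur} and Fekete \cite{Fek} then bounds
the degree. We get the bound $95$ for all of Nikulin's sets at once. We do
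not recover the bound $25$, nor the sharper bounds known for some of the
individual sets.

The geometric framework is Nikulin's: narrow faces, edge graphs, and the
choice of a face with at most five sides \cite{Nik80,Nik81,NikI,NikII}.
We prove everything that we need from it. The number $y$ occurs in
\cite[Sec.~3.2]{NikII}, where it is estimated on its own, in intervals
depending on the angles. Schur's discriminant argument has been applied
to two-generator Kleinian groups by Maclachlan and Martin \cite{MM}.
Theorem~\ref{th:graphs} below plays the part that the arithmetic Margulis
lemma plays in \cite{FH}, where it was suggested that an effective version
might be easier to obtain for reflection groups.

\section{Ground fields in dimensions $n\ge 4$}\label{sec:fields}

We keep the conventions of \cite{NikI}. Let $\Phi$ be a real form of
signature $(1,n)$, and let $V^+$ be one half of the cone $v^2>0$.
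Hyperbolic space is the set of rays in $V^+$. A fundamental chamber $\M$
of a discrete reflection group is given by inequalities
$v\cdot\delta\ge 0$, $\delta\in P(\M)$, one for each facet, where
$\delta^2=-2$. We write $\Hh_\delta$ for the hyperplane orthogonal to
$\delta$, and $\M_\delta=\M\cap\Hh_\delta$.

By a {\it graph} we mean a symmetric matrix $(a_{ij})$ with $a_{ii}=-2$,
in which every other entry is either $\ge 2$ or equal to $2\cos(\pi/m)$
for an integer $m\ge 2$. Vertices $i\ne j$ are joined if $a_{ij}\ne 0$,
and then $a_{ij}\ge 1$. The edge is {\it thin} if $a_{ij}<2$ and
{\it broken} if $a_{ij}>2$. A subset of $P(\M)$ is regarded as a graph by
means of its Gram matrix. A graph is {\it elliptic} if it is negative
definite. It is {\it hyperbolic} if it has exactly one positive
eigenvalue, and its {\it dimension} is then its rank minus one. It has
{\it minimality $14$} if all $a_{ij}<14$.

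The {\it ground field} $\bk$ of a graph is generated by the cyclic
products $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ri_1}$. A hyperbolic graph is
{\it V-arithmetic} if these products are algebraic integers, the field
$\widetilde\bk=\bq(\{a_{ij}\})$ is a totally real number field, and
$(\sigma(a_{ij}))$ is negative semi-definite for each embedding
$\sigma:\widetilde\bk\to\br$ that is not the identity on $\bk$.

We quote the following standard facts from Vinberg \cite{Vin67,Vin85}.

\begin{itemize}
\item[(V1)] The graph of a chamber of finite volume is connected and
hyperbolic. A reflection group is arithmetic if and only if its chamber
has finite volume and a V-arithmetic graph. The ground field of the group
is that of this graph. If it is not $\bq$, the chamber is compact.
\item[(V2)] A compact chamber is a simple polyhedron, and every non-empty
subgraph of its graph is elliptic or hyperbolic.
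\item[(V3)] A hyperbolic graph with at least three vertices, all of whose
proper subgraphs are elliptic, is a {\it Lann\'er graph}, that is, the
graph of a compact simplex.
\end{itemize}

{\it A hyperbolic subgraph of a V-arithmetic graph is V-arithmetic and has
the same ground field.} Indeed, an embedding of $\widetilde\bk$ that fixes
the cyclic products of the subgraph fixes its characteristic polynomial.
The conjugate matrix then has a positive eigenvalue, so the embedding is
the identity on $\bk$. Hence the two ground fields agree, and the other
conditions pass to the subgraph. We use this well-known remark without
further mention.

For $e\in P(\M)$, put
$P(\M,e)=\{\delta\in P(\M)\mid \delta\cdot e<2\}$. These are the $\delta$
for which $\Hh_\delta$ meets $\Hh_e$, including $e$ itself. The next lemma
is proved in the Appendix.

\begin{lemma}[Nikulin \cite{Nik80,Nik81}]\label{lem:narrow}
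For some $e\in P(\M)$, the graph $P(\M,e)$ has minimality $14$.
\end{lemma}

We now recall Nikulin's sets of fields.

\begin{definition}\label{def:sets}
(a) $\F T$ and $\F L^4$ consist of the ground fields of V-arithmetic
Lann\'er graphs with three and with at least four vertices, respectively.
The triangle with angles $\pi/2,\pi/4,\pi/6$ shows that $\bq\in\F T$.

(b) Consider the connected $3$-dimensional V-arithmetic graphs of
minimality $14$ with four vertices and a broken edge, which become
elliptic when either end of that edge is removed. In \cite{NikI} they are
sorted into five types, whose ground fields form the sets
$\F\Gamma^{(4)}_i(14)$, $1\le i\le 5$. Only the union of these sets
matters here.

(c) $\F\Gamma_{2,4}(14)$ and $\F\Gamma_{2,5}(14)$ consist of the ground
fields of arithmetic reflection groups of the plane whose chamber has
minimality $14$ and is a quadrangle or a pentagon, respectively.

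(d) A {\it pentagon graph} has vertices $\delta_i$, $i\in\bz/5$, with the
five broken edges $\delta_i\delta_{i+2}$. Its remaining vertices and edges
are given by one row of the table.
$$
\begin{array}{c|c|l|c}
\text{type}&\text{extra vertices}&\text{thin edges}&\text{dimension}\\
\hline
\rule{0pt}{3ex}\Gamma^{(6)}_1&q&q\delta_4,\ \delta_1\delta_2&3\\
\Gamma^{(6)}_2&q&q\delta_1&3\\
\Gamma^{(6)}_3&q&q\delta_1,\ q\delta_3&3\\
\Gamma^{(7)}_1&q,\ q'&q\delta_1,\ q'\delta_2&4\\
\Gamma^{(7)}_2&q,\ q'&q\delta_1,\ q'\delta_2,\ q\delta_3&4
\end{array}
$$
It defines a chamber of the stated dimension, in which the face orthogonal
to the extra vertices is a pentagon. For each of these types $\Gamma$, the
set $\F\Gamma(14)$ consists of the ground fields of the V-arithmetic
graphs of type $\Gamma$ and minimality $14$.
\end{definition}

Every graph in this definition is connected and V-arithmetic, has at least
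three vertices, and has minimality $14$. So all of them are covered by the
following theorem, which is proved in Section~\ref{sec:graphs}.

\begin{theorem}\label{th:graphs}
The connected V-arithmetic graphs of minimality $14$ with at least three
vertices have only finitely many ground fields. Each of these fields has
degree at most $95$.
\end{theorem}

The main result is \cite[Theorem~2.6]{NikII}, with $95$ in place of $138$.

\begin{theorem}\label{th:main}
Let $\bk$ be the ground field of an arithmetic hyperbolic reflection group
of dimension $n\ge 4$. Then $\bk$ lies in one of the sets
\begin{gather*}
\F L^4,\quad \F T,\quad \F\Gamma^{(4)}_i(14)\ \ (1\le i\le 5),\quad
\F\Gamma_{2,4}(14),\quad \F\Gamma_{2,5}(14),\\
\F\Gamma^{(6)}_1(14),\quad \F\Gamma^{(6)}_2(14),\quad
\F\Gamma^{(6)}_3(14),\quad \F\Gamma^{(7)}_1(14),\quad
\F\Gamma^{(7)}_2(14).
\end{gather*}
These sets are finite, and all their fields have degree at most $95$.
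\end{theorem}

\begin{proof}
The last sentence follows from Theorem~\ref{th:graphs}. To prove the rest,
suppose that $\bk$ lies in none of the sets of
Definition~\ref{def:sets}(a),(b). Then $\bk\ne\bq$, so the chamber $\M$ is
compact and simple.

Take $e$ from Lemma~\ref{lem:narrow}. By Euler's formula, a
$3$-dimensional face of $\M_e$ has a $2$-dimensional face $\Delta$ with
$k\le 5$ sides. Let $Q\subset P(\M)$ consist of the $n-2$ vectors whose
hyperplanes contain $\Delta$. Let $\delta_i\in P(\M)\setminus Q$,
$i\in\bz/k$, cut out the sides of $\Delta$ in cyclic order. All these
vectors lie in $P(\M,e)$, so every graph formed from them has minimality
$14$.

The set $Q\cup\{\delta_i,\delta_{i+1}\}$ is a basis of the orthogonal
complement of a vertex of $\Delta$, so it is elliptic. That vertex is not
on $\Hh_{\delta_{i-1}}$. Hence
$$
E_i=Q\cup\{\delta_{i-1},\delta_i,\delta_{i+1}\}
$$
is a basis of $\Phi$, and is hyperbolic. A minimal hyperbolic subgraph of
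$E_i$ has two vertices, since otherwise (V2) and (V3) give
$\bk\in\F T\cup\F L^4$. These two vertices can only be $\delta_{i-1}$ and
$\delta_{i+1}$. So $\delta_{i-1}\delta_{i+1}$ is a broken edge for every
$i$, and in particular $k\ne 3$. Moreover,
\begin{equation}\label{eq:component}
\text{the component of $E_i$ containing $\delta_{i\pm1}$ has at most three
vertices.}
\end{equation}
Otherwise the broken edge would extend to a connected subgraph of $E_i$
with four vertices, which is a graph of Definition~\ref{def:sets}(b).

Call an index $j$ {\it marked} if $\delta_j$ is joined to some $q_j\in Q$.

\medskip
{\bf Case 1.} No index is marked. Then the $\delta_i$ lie in $Q^\perp$,
the subspace that defines the plane of $\Delta$. So $\Delta$ is a
fundamental polygon with $P(\Delta)=\{\delta_1,\dots,\delta_k\}$. By (V1)
it is arithmetic, and $\bk$ lies in $\F\Gamma_{2,4}(14)$ or
$\F\Gamma_{2,5}(14)$.

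\medskip
{\bf Case 2.} Some index is marked. For each marked $j$ and each sign,
\eqref{eq:component} shows that $\{\delta_j,\delta_{j\pm2},q_j\}$ is a
whole component of $E_{j\pm1}$. Therefore:
\begin{itemize}
\item[(i)] $q_j$ is unique, and is orthogonal to the rest of $Q$;
\item[(ii)] $\delta_{j\pm1}$ is orthogonal to $q_j$, $\delta_j$ and
$\delta_{j\pm2}$ (with the same sign);
\item[(iii)] if $j\pm2$ is marked, then $q_{j\pm2}=q_j$.
\end{itemize}
If $k=4$, then by (ii) the hyperbolic pairs $\{\delta_j,\delta_{j+2}\}$
and $\{\delta_{j-1},\delta_{j+1}\}$ are orthogonal. This is impossible in
signature $(1,n)$, so $k=5$.

Let $S$ consist of all the $\delta_i$ and all the $q_j$. By (i), $S$ spans
the orthogonal complement of $Q\setminus S$. There it defines a chamber of
dimension $2+|Q\cap S|$, whose face orthogonal to the $q_j$ is $\Delta$.

By (ii), the only possible thin edge among the $\delta_i$ is
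$\delta_{j-2}\delta_{j+2}$. So there is no such edge if two indices are
marked. By (ii) and (iii), two distinct marked indices have the same $q_j$
exactly when they are not consecutive. Hence $j$, $j-2$, $j+2$ cannot all
be marked. Up to rotation, the set of marked indices is therefore
$$
\{4\},\qquad \{1,3\},\qquad \{1,2\}\qquad\text{or}\qquad\{1,2,3\}.
$$
In the first case $S$ has type $\Gamma^{(6)}_1$ or $\Gamma^{(6)}_2$. In
the others it has type $\Gamma^{(6)}_3$, $\Gamma^{(7)}_1$ and
$\Gamma^{(7)}_2$, respectively. Its ground field is $\bk$.
\end{proof}

The polygon $\Delta$ serves only to place $\bk$ in Nikulin's list.
Finiteness and the degree bound follow without it, and in one more
dimension.

\begin{theorem}\label{th:three}
The ground field $\bk$ of an arithmetic hyperbolic reflection group of
dimension $n\ge 3$ is one of the finitely many fields of
Theorem~\ref{th:graphs}. In particular, $[\bk:\bq]\le 95$.
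\end{theorem}

\begin{proof}
We may assume $\bk\ne\bq$, so $\M$ is compact. Take $e$ from
Lemma~\ref{lem:narrow}. The facets through the two ends of an edge of
$\M_e$ give a basis of $\Phi$ inside $P(\M,e)$. So $P(\M,e)$ has a
hyperbolic component, and we need only show that it has at least three
vertices.

Suppose it is a pair $\{f,g\}$. Then $f\cdot g>2$, so $e\ne f,g$. The
other elements of $P(\M,e)$ lie in the negative definite space
$\{f,g\}^\perp$ of dimension $n-1$, and are linearly independent by (V2).
Thus $|P(\M,e)|\le n+1$. The compact polyhedron $\M_e$ is then a simplex,
with one facet for each element of $P(\M,e)\setminus\{e\}$. Since
$n-1\ge 2$, any two of its facets meet. This contradicts $f\cdot g>2$.
\end{proof}

\section{Connected V-arithmetic graphs of minimality $14$ and their fields}
\label{sec:graphs}

This section contains the proof of Theorem~\ref{th:graphs}.

\subsection{A general result on algebraic integers.}

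The following lemma is the argument of Schur and Fekete \cite{Schur,Fek},
with one conjugate allowed to lie outside the interval.

\begin{lemma}\label{lem:schur}
Let $\alpha$ be a real algebraic integer with $|\alpha|\le 2^{31}-3$, all
of whose other conjugates lie in $[0,64/27]$. Then $\alpha$ has degree at
most $95$. There are only finitely many such $\alpha$.
\end{lemma}

\begin{proof}
Let the degree be $m+1\ge 2$, and put $\rho=16/27$. Write the other
conjugates as $\alpha_j=2\rho(1+\cos\theta_j)$, $1\le j\le m$. For
$k\ge 1$, the function $2\rho^k\cos k\theta$ is a monic polynomial of
degree $k$ in $2\rho(1+\cos\theta)$ (a rescaled Chebyshev polynomial). So
in the Vandermonde determinant $\det(\alpha_j^k)_{0\le k<m,\ 1\le j\le m}$
we may replace each row with $k\ge 1$ by $(2\rho^k\cos k\theta_j)_j$.
Hadamard's inequality gives
$$
\prod_{i<j}|\alpha_i-\alpha_j|\le\prod_{k=0}^{m-1}2\rho^k\sqrt m
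=(2\sqrt m)^m\rho^{m(m-1)/2}.
$$
The discriminant of $\alpha$ is a non-zero integer, so
$$
1\le\prod_j|\alpha-\alpha_j|\,\prod_{i<j}|\alpha_i-\alpha_j|
\le 2^{31m}(2\sqrt m)^m\rho^{m(m-1)/2}.
$$
Raising to the power $2/m$, we find
\begin{equation}\label{eq:m}
(27/16)^{m-1}\le 2^{64}m .
\end{equation}
This fails for $m=95$, because $\log_2(27/16)>0.754$ and
$$
94\cdot 0.754>70.8>64+\log_2 95 .
$$
It fails for all larger $m$ as well, since $(m+1)/m<27/16$ there. Hence
$m+1\le 95$. The degree and all the conjugates of $\alpha$ are now bounded,
so there are finitely many possible minimal polynomials.
\end{proof}

\subsection{Three vertices and their algebraic integer.}

\begin{proof}[Proof of Theorem~\ref{th:graphs}]
Let $(a_{ij})$ be a graph as in the theorem, with ground field $\bk$. If
all $a_{ij}\le\sqrt3$, then the off-diagonal entries are among
$0$, $1$, $\sqrt2$, $(1+\sqrt5)/2$, $\sqrt3$. In this case $\bk$ is one of
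the finitely many subfields of $\bq(\sqrt2,\sqrt3,\sqrt5)$, and has degree
at most $8$.

Otherwise, number the vertices so that $a=a_{12}>\sqrt3$ and the vertex
$3$ is joined to $1$ or $2$. This is possible because the graph is
connected and has at least three vertices. Put $b=a_{13}$, $c=a_{23}$ and
$$
x=a^2,\qquad y=b^2+c^2+abc,\qquad z=4-x-y,\qquad \alpha=xyz .
$$
These are algebraic integers of $\bk$, since $a^2$, $b^2$, $c^2$ and $abc$
are cyclic products.

We have $0\le a,b,c<14$ and $\max(b,c)\ge 1$. Hence $3<x<196$ and
$1\le y<3136$, so $-3328<z<0$. It follows that
\begin{equation}\label{eq:identity}
0<-\alpha<196\cdot3136\cdot3328=2\,045\,575\,168<2^{31}-3 .
\end{equation}

Now let $\sigma$ be a non-identity embedding of $\bk$, extended to
$\widetilde\bk$. It takes the matrix
$$
\begin{pmatrix}-2&a&b\\ a&-2&c\\ b&c&-2\end{pmatrix},
$$
whose determinant is $-2z$, to a negative semi-definite matrix. Therefore
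$\sigma(z)\ge 0$ and $|\sigma(a)|\le 2$. The second inequality gives
$\sigma(y)\ge(|\sigma(b)|-|\sigma(c)|)^2\ge 0$, and clearly
$\sigma(x)\ge 0$. Since $\sigma(x)+\sigma(y)+\sigma(z)=4$, the inequality
of arithmetic and geometric means gives
\begin{equation}\label{eq:conjugates}
0\le\sigma(\alpha)\le(4/3)^3=64/27 .
\end{equation}

By \eqref{eq:identity} and \eqref{eq:conjugates}, the identity is the only
embedding of $\bk$ that fixes $\alpha$. So $\bk=\bq(\alpha)$, and
Lemma~\ref{lem:schur} completes the proof.
\end{proof}

\section{Appendix: Existence of a narrow face}\label{sec:appendix}

We prove Lemma~\ref{lem:narrow}. Following Nikulin \cite{Nik80}, we take
the facet whose hyperplane is farthest from an interior point. Recall that
two vectors of positive square lie in the same half of the cone exactly
when their product is positive.

Let $p\in V^+$ represent an interior point of $\M$, and choose
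$e\in P(\M)$ with $p\cdot e$ maximal. Suppose that $f,g\in P(\M,e)$ and
$f\cdot g\ge 14$. The vector $v=f+g$ satisfies $v^2\ge 24$ and
$p\cdot v>0$, so $v\in V^+$. Also $v\cdot e<4$. For $w=v-2e$ we get
$$
w^2=v^2-4\,v\cdot e-8>0,\qquad v\cdot w=v^2-2\,v\cdot e>0 .
$$
Hence $w\in V^+$, and $0<p\cdot w=p\cdot f+p\cdot g-2\,p\cdot e$. This
contradicts the choice of $e$. \qed

\end{document}
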